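\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\calp}{\mathcal P}

\title{Sharp Soundness Constants for Testing Binary Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gowers norm test checks whether $f:\F_2^n\to\F_2$ has degree at most $d$ by evaluating a random $(d+1)$-fold derivative. Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman showed that it rejects a function at distance $\delta$ with probability at least $\min\{2^d\delta,\epsilon_1\}$, for a small absolute constant $\epsilon_1$. We show that the best such constant is $\prod_{i\ge1}(1-2^{-i})=0.288788\ldots$. Our bound is attained, for every $d$, at each of the distances $2^{-d-1},2^{-d-2},\ldots$. The proof is a short induction on the degree.

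We also find the best constant at the other end of the range of distances. A function that is asymptotically uncorrelated with all degree $d$ polynomials is rejected with probability at least $\prod_{i\text{ odd}}(1-2^{-i})=0.419422\ldots$. More precisely, when $d+1\ge4$ is a power of two, the elementary symmetric polynomial of degree $d+1$ has asymptotically the largest norm among all Boolean counterexamples to the classical inverse conjecture for the Gowers norm.
\end{abstract}

\section{Introduction}

How often can a function that is far from all low-degree polynomials pass the natural low-degree test? Additive combinatorics and coding theory give two different meanings to the word ``far''. We find the optimal constant for each of them.

\subsection{Gowers norm}

Given $f:\F_2^n\to\F_2$, the $k$-th Gowers norm test picks $x,h_1,\ldots,h_k\in\F_2^n$ uniformly and independently, and rejects if
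\[
\sum_{z\in\F_2^k}f(x+z_1h_1+\cdots+z_kh_k)=1 .
\]
We write $\rho_k(f)$ for the rejection probability. The Gowers norm \cite{Gow01} of $(-1)^f$ is given by $\|(-1)^f\|_{U^k}^{2^k}=1-2\rho_k(f)$. Let $\delta_d(f)$ be the relative Hamming distance from $f$ to the polynomials of degree at most $d$.

In its classical form, the inverse conjecture for the Gowers norm asserted that if $\rho_{d+1}(f)$ is bounded away from $1/2$, then so is $\delta_d(f)$. This is true for $d\le2$ \cite{BCHKS,Sam07}. Lovett, Meshulam and Samorodnitsky \cite{LMS} and Green and Tao \cite{GT} refuted it using the elementary symmetric polynomial $S_{d+1}$, with $d+1\ge4$ a power of two. Tao and Ziegler \cite{TZ} proved a corrected version in which the correlating polynomial may be nonclassical. For bounded complex-valued functions and $d\ge3$, even norm $1$ does not force correlation with a classical polynomial \cite{BSST}. For Boolean functions a large enough norm does force it, and one can ask where the threshold lies.

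\subsection{Local testing of Reed-Muller codes}

The polynomials of degree at most $d$ form the Reed-Muller code $\mathrm{RM}(d,n)$. Alon, Kaufman, Krivelevich, Litsyn and Ron \cite{AKKLR} analyzed the test above, with $k=d+1$, as a local test for this code. Conditioning the directions to be linearly independent gives the \emph{flat test}. Dependent directions never cause a rejection, so the flat test rejects with probability
\begin{equation}\label{eq:flat}
\rho_{d+1}(f)\Big/\prod_{i=0}^{d}(1-2^{i-n})\ \ge\ \rho_{d+1}(f).
\end{equation}
All our lower bounds therefore apply to it too.

Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{BKSSZ} proved that the flat test rejects with probability at least $\min\{2^d\delta_d(f),\epsilon_1\}$. Their parameters give $\epsilon_1=2^{-13}$. The theorem has since been extended to larger fields \cite{HSS}, lifted codes \cite{HRS}, sparser tests \cite{MZ} and online adversaries \cite{KMZ}. Kaufman and Minzer \cite{KM} gave a different proof, with polynomial dependence on the field size. These works do not determine the constant over $\F_2$.

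The closest earlier result on the constant is due to S\u{a}l\u{a}gean and Reyes-Paredes \cite{SR}. They showed that a function of degree \emph{exactly} $d+1$ is rejected with probability greater than $0.288788$. In that case the $(d+1)$-fold derivative is an alternating multilinear form, and the bound corresponds to the minimum distance of the binary Grassmann code (see \cite{Nog}).

\subsection{Main Results}

Define
\[
\varphi_k(\delta)=2^k\delta\prod_{i=0}^{k-1}(1-2^i\delta),\qquad
\alpha_k=\varphi_k(2^{-k})=\prod_{i=1}^k(1-2^{-i}),\qquad
\beta_k=\prod_{\substack{1\le i\le k\\ i\text{ odd}}}(1-2^{-i}).
\]
As $k$ grows, $\alpha_k$ decreases to $0.288788\ldots$ and $\beta_k$ decreases to $0.419422\ldots$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
For all $d\ge0$, all $n$, and all $f:\F_2^n\to\F_2$,
\[
\rho_{d+1}(f)\ \ge\ \varphi_{d+1}\big(\min\{\delta_d(f),2^{-(d+1)}\}\big)\ \ge\ \min\{2^d\delta_d(f),\ \alpha_{d+1}\}.
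\]
\end{theorem}

The first inequality is an equality for $f=x_1\cdots x_m$, for every $m\ge d+1$. Thus $\alpha_{d+1}$ is the optimal value of $\epsilon_1$ for each $d\ge1$, and $0.288788\ldots$ is the optimal value that works for all $d$.

The extremal functions for Theorem~\ref{thm:main} vanish on a hyperplane. Our second theorem shows that structure of this kind persists up to a larger rejection probability.

\begin{theorem}\label{thm:far}
For every $d\ge3$ and $\epsilon>0$ there is $C=C(d,\epsilon)$ such that the following holds for all $n$. If $f:\F_2^n\to\F_2$ satisfies
\[
\rho_{d+1}(f)\le\beta_{d+1}-\epsilon,
\]
then there is an affine subspace $A$ of codimension at most $C$ with $\delta_d(f|_A)\le2^{-\lfloor d/2\rfloor-2}$. Consequently $\delta_d(f)\le\frac12-2^{-C-2}$.
\end{theorem}

So, in every degree, the classical inverse conjecture holds for Boolean functions with $\|(-1)^f\|_{U^{d+1}}^{2^{d+1}}\ge0.162$. When $d+1\ge4$ is a power of two, $\rho_{d+1}(S_{d+1})\to\beta_{d+1}$ and $\delta_d(S_{d+1})\to1/2$ as $n\to\infty$. The threshold in Theorem~\ref{thm:far} is then exact. For example, the threshold for correlation with a cubic is $\|(-1)^f\|_{U^4}^{16}=1/8$.

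We do not determine the whole soundness curve. In particular, our constant $C$ depends on $d$, and we leave open whether the bound $0.4194\ldots-o(1)$ holds at every fixed distance as $d\to\infty$.

\subsection{Technique}

The proof in \cite{BKSSZ} is an induction on $n$ that sews together polynomials defined on hyperplanes. We induct on $d$, and sew together polynomials that approximate the derivatives $\partial_hf(x)=f(x+h)+f(x)$. This kind of induction, through a cocycle identity, is standard (see \cite{Tao,ET}), but its constants ordinarily deteriorate with $d$. The identity $\rho_k(f)=\E_h\,\rho_{k-1}(\partial_hf)$ controls only most derivatives, and something is lost in recovering the others.

Our main observation is that \emph{every} derivative is controlled:
\[
\rho_k(f)\ \ge\ (1-2^{-k})\,\rho_{k-1}(\partial_hf)\qquad\text{for all }h .
\]
The product of these factors is $\alpha_k$. A qualitative relative appears in \cite{KM}, where a small set of rejecting flats is shown not to concentrate on the flats parallel to any one direction.

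For Theorem~\ref{thm:far}, higher-order Fourier analysis \cite{TZ,BFHHL} lets us replace $\F_2^n$ by a finite abelian group whose elements have degrees attached. After restricting to a suitable affine subspace, every element has degree at least two. The same inequality holds in this group, but now one derivative can lower $k$ by two. Only every other factor is paid, and the product becomes $\beta_k$.

\paragraph{Organization of this paper:}
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from three lemmas, which are proved in Section~\ref{sec:analysis}. These two sections are elementary and self-contained. Section~\ref{sec:gowers} proves Theorem~\ref{thm:far}. The matching examples are in Appendix~\ref{app}.

\section{Proof of Main Theorem}\label{sec:main}

Two of our three lemmas are needed again for Theorem~\ref{thm:far}, so we state them for finite abelian groups. For Theorem~\ref{thm:main} the reader may take $G=\F_2^n$ throughout.

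\subsection{Preliminaries}

Let $G$ be a finite abelian group and $f:G\to\F_2$. Put $\wt(f)=\Pr_x[f(x)=1]$ and $\partial_gf(x)=f(x+g)+f(x)$. Then
\begin{equation}\label{eq:wt}
\wt(\partial_gf)\le2\,\wt(f),\qquad \E_g\,\wt(\partial_gf)=2\,\wt(f)(1-\wt(f)).
\end{equation}
We say that $f$ has \emph{degree at most $t$} if all its $(t+1)$-fold derivatives vanish, and we write $\delta_t(f)$ for the distance from $f$ to such functions. On $\F_2^n$ these are the usual notions. A nonzero function of degree at most $t$ has weight at least $2^{-t}$. This follows from \eqref{eq:wt} by induction, since the function is either constant or has a nonzero derivative.

The next definition describes the Host--Kra cubes of a filtered group, in the form suited to characteristic two (cf.\ \cite{TZ,CGS}). When an element of $\F_2$ multiplies a group element, it is read as the integer $0$ or $1$. We write $z_I=\prod_{i\in I}z_i$.

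\begin{definition}[Cube test]
A \emph{filtered group} is a finite abelian group $G$ with subgroups $G=G_0=G_1\supseteq G_2\supseteq\cdots$ such that $2G_i\subseteq G_{i+1}$ for all $i$. The subgroups need not reach $0$. A \emph{$k$-cube} is a map $q:\F_2^k\to G$ of the form
\[
q(z)=\sum_{I\subseteq[k]}z_I\,g_I,\qquad g_I\in G_{|I|}.
\]
For $f:G\to\F_2$, let $\rho_k(f)=\Pr_q[\sum_zf(q(z))=1]$, where $q$ is a uniformly random $k$-cube.
\end{definition}

The $k$-cubes form a group isomorphic to $\prod_IG_{|I|}$. We always give $\F_2^n$ the filtration with $G_2=0$. Its cubes are then the affine maps, and $\rho_k$ has its earlier meaning.

\begin{proposition}[Properties of cubes]\label{prop:cubes}
\leavevmode
\begin{enumerate}
\item If $g\in G_D$ and $\ell_1,\ldots,\ell_D:\F_2^k\to\F_2$ are affine, then $z\mapsto\ell_1(z)\cdots\ell_D(z)\,g$ is a $k$-cube.
\item If $a:\F_2^j\to\F_2^k$ is an injective affine map and $q$ is a uniform $k$-cube, then $q\circ a$ is a uniform $j$-cube.
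\end{enumerate}
\end{proposition}

\begin{proof}
Over the integers, an affine function satisfies $1-2\ell(z)=\pm\prod_{i\in S}(1-2z_i)$ for some $S$. So for $I\neq\emptyset$ the coefficient of $z_I$ in $\ell$ is divisible by $2^{|I|-1}$. In a product of $D$ affine functions, the coefficient of $z_I$ is therefore divisible by $2^{|I|-D}$ whenever $|I|>D$. Part 1 follows because $2^{|I|-D}G_D\subseteq G_{|I|}$.

By Part 1, composition with any affine map is a homomorphism between groups of cubes. An injective affine map has an affine left inverse, so in that case the homomorphism is onto.
\end{proof}

We also need two estimates for $\varphi_k$.

\begin{proposition}\label{prop:num}
Let $k\ge1$ and $0\le\delta\le2^{-k}$.
\begin{enumerate}
\item If $k\ge3$ and $\delta\ge\frac35\,2^{-k}$, then $\varphi_k(\delta)\ge\alpha_k$.
\item $\varphi_k(\delta)\ge\min\{2^{k-1}\delta,\alpha_k\}$.
\end{enumerate}
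\end{proposition}

\begin{proof}
Put $x=2^k\delta$ and $u_k(x)=\prod_{i=1}^k(1-2^{-i}x)$. Then $\varphi_k(\delta)=x\,u_k(x)$, which is log-concave on $(0,1]$ and equals $\alpha_k$ at $x=1$. For Part 1 it thus suffices to check $x=3/5$. For $k=3$ the value there is $0.330225>21/64=\alpha_3$, and each further factor exceeds the corresponding factor of $\alpha_k$.

For $x\le3/5$ we have $u_k(x)\ge0.7\cdot0.85\cdot0.925\cdot(1-0.075)>1/2$. Together with Part 1 this gives Part 2 for $k\ge3$. For $k=2$ split at $x=3/4$ instead, where $u_2=65/128>1/2$ and so $xu_2>3/8=\alpha_2$. For $k=1$ we have $u_1\ge1/2$ throughout.
\end{proof}

\subsection{Key Lemmas}

The first lemma handles sparse functions. It refines the pairwise independence bound used in \cite{BKSSZ}.

\begin{lemma}\label{lem:close}
If $k\ge0$ and $f:\F_2^n\to\F_2$ has weight $\delta\le2^{1-k}$, then $\rho_k(f)\ge\varphi_k(\delta)$.
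\end{lemma}

The second compares a function with an arbitrary derivative. Both of our constants come from it.

\begin{lemma}\label{lem:deriv}
Let $G$ be a filtered group and $f:G\to\F_2$. For all $j\ge0$, $D\ge1$ and $g\in G_D$,
\[
\rho_{j+D}(f)\ \ge\ (1-2^{-(j+1)})\,\rho_j(\partial_gf)+2^{-(j+2)}\rho_{j+1}(\partial_gf).
\]
\end{lemma}

The third is the usual cocycle argument.

\begin{lemma}\label{lem:sew}
Let $G$ be a finite abelian group and $f:G\to\F_2$. If $\delta_t(\partial_gf)\le\eta<2^{-t}/3$ for every $g\in G$, then $(1-2\delta_{t+1}(f))^2\ge1-2\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=d+1$. The second inequality follows from Proposition~\ref{prop:num}. Adding a polynomial of degree less than $k$ does not change $\rho_k$. So Lemma~\ref{lem:close} gives the first inequality when $\delta_{k-1}(f)\le2^{-k}$, which is always the case for $k=1$. It remains to prove, for $k\ge2$, that
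\begin{equation}\label{eq:ind}
\rho_k(f)<\alpha_k\quad\Longrightarrow\quad\delta_{k-1}(f)<2^{-k}.
\end{equation}

We use induction on $k$. The case $k=2$ is the Fourier argument of \cite{BCHKS}. With $F=(-1)^f$, we have $\frac14<1-2\rho_2(f)=\sum_\chi\hat F(\chi)^4\le(1-2\delta_1(f))^2$, so $\delta_1(f)<\frac14$.

Let $k\ge3$ and $\rho_k(f)<\alpha_k$. Fix any $h$, and put $\eta_h=\delta_{k-2}(\partial_hf)$. Lemma~\ref{lem:deriv} with $D=1$ gives
\[
\rho_{k-1}(\partial_hf)<\alpha_k/(1-2^{-k})=\alpha_{k-1},
\]
so $\eta_h<2^{1-k}$ by induction. We may therefore apply Lemma~\ref{lem:close} to both terms of Lemma~\ref{lem:deriv}. Since $\varphi_k(\eta)=2(1-2^{k-1}\eta)\varphi_{k-1}(\eta)$, we get
\[
\alpha_k>(1-2^{-k})\varphi_{k-1}(\eta_h)+2^{-(k+1)}\varphi_k(\eta_h)=(1-\eta_h/2)\,\varphi_{k-1}(\eta_h)=\varphi_k(\eta_h/2).
\]
By Proposition~\ref{prop:num}, $\eta_h<\frac65\,2^{-k}<\frac13\,2^{-(k-2)}$.

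This holds for every $h$, so Lemma~\ref{lem:sew} applies with $t=k-2$ and $\eta=\frac65\,2^{-k}$. For $\delta=\delta_{k-1}(f)\le1/2$ it gives
\[
\delta(1-\delta)\le\tfrac35\,2^{-k}<2^{-k}(1-2^{-k}).
\]
Hence $\delta<2^{-k}$, which proves \eqref{eq:ind}.
\end{proof}

\section{Analysis of the cube test}\label{sec:analysis}

\subsection{Lemma~\ref{lem:close}: When $f$ is sparse}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
We induct on $k$. For $k=0$ both sides equal $\delta$. For $k\ge1$, let $w_h=\wt(\partial_hf)\le2\delta\le2^{2-k}$. By induction,
\[
\rho_{k-1}(\partial_hf)\ \ge\ 2^{k-1}w_h\prod_{i=0}^{k-2}(1-2^iw_h)\ \ge\ 2^{k-1}w_h\prod_{i=1}^{k-1}(1-2^i\delta),
\]
as all the factors are nonnegative. Now average over $h$. The left side becomes $\rho_k(f)$, and by \eqref{eq:wt} the right side becomes $\varphi_k(\delta)$.
\end{proof}

\subsection{Lemma~\ref{lem:deriv}: Relating $f$ to each of its derivatives}

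The idea is to shift a random part of the cube by $g$.

\begin{proof}[Proof of Lemma~\ref{lem:deriv}]
Let $k=j+D$ and $W=\{z\in\F_2^k:z_i=0\text{ for all }i>j+1\}$. Pick a uniform $k$-cube $q$ and, independently, a uniform affine function $\ell$ of $z_1,\ldots,z_{j+1}$. Set
\[
q_\ell(z)=q(z)+\ell(z)\prod_{i>j+1}(1-z_i)\cdot g .
\]
The added term has $D$ affine factors, so it is a cube by Proposition~\ref{prop:cubes}. Hence $q_\ell$ is a uniform $k$-cube. Moreover,
\[
\sum_zf(q_\ell(z))=\sum_zf(q(z))+S,\qquad\text{where}\quad S=\sum_{z\in W}\ell(z)\,\partial_gf(q(z)).
\]

Fix $q$. Then $S$ is a linear function of $\ell$, so it is either identically zero or uniform in $\F_2$. In both cases $\Pr_\ell[\sum_zf(q_\ell(z))=1]\ge\Pr_\ell[S=1]$. Averaging over $q$ gives $\rho_k(f)\ge\Pr[S=1]$.

Now fix $\ell$ instead. With probability $1-2^{-(j+1)}$ it is nonconstant. Then $\{z\in W:\ell(z)=1\}$ is an affine subspace of dimension $j$, and $\Pr_q[S=1]=\rho_j(\partial_gf)$ by Proposition~\ref{prop:cubes}. With probability $2^{-(j+2)}$ we have $\ell\equiv1$, and then $\Pr_q[S=1]=\rho_{j+1}(\partial_gf)$.
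\end{proof}

\subsection{Lemma~\ref{lem:sew}: Sewing the derivatives together}

\begin{proof}[Proof of Lemma~\ref{lem:sew}]
For each $g$ choose $R_g$ of degree at most $t$ within distance $\eta$ of $\partial_gf$. Since $\partial_{g+h}f(x)=\partial_gf(x)+\partial_hf(x+g)$, the function
\[
x\mapsto R_{g+h}(x)+R_g(x)+R_h(x+g)
\]
has weight at most $3\eta<2^{-t}$. Its degree is at most $t$, so it is zero. Define $R(g)=R_g(0)$. Setting $x=0$ gives $\partial_hR=R_h$ for every $h$, so $R$ has degree at most $t+1$.

Every derivative of $f+R$ has weight at most $\eta$. By \eqref{eq:wt}, the weight $w$ of $f+R$ satisfies $2w(1-w)\le\eta$, that is, $(1-2w)^2\ge1-2\eta$. Finally, $\delta_{t+1}(f)\le\min\{w,1-w\}$.
\end{proof}

\section{Gowers norms and classical polynomials}\label{sec:gowers}

In this section we prove Theorem~\ref{thm:far}. We first prove its analogue for filtered groups with $G_2=G$, and then transfer the result to $\F_2^n$.

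\begin{lemma}\label{lem:model}
Let $G$ be a filtered group with $G_2=G$. Let $k\ge4$ and $t=\lfloor(k-1)/2\rfloor$. If $f:G\to\F_2$ has $\rho_k(f)<\beta_k$, then $f$ is within distance $0.23\cdot2^{-t}$ of a function $R$ that is invariant under $G_k$ and sums to zero on every $k$-cube.
\end{lemma}

\subsection{Lemma~\ref{lem:model}: When $G_2=G$}

We assume $G_2=G$ throughout this subsection. The first claim starts an induction at $k=4$, where $\beta_4=7/16$.

\begin{claim}\label{clm:base}
If $\rho_4(f)<7/16$, then $1-2\delta_1(f)>4/5$.
\end{claim}

\begin{proof}
Let $F=(-1)^f$. Let $\Lambda$ be the group of tuples $(\chi_z)_{z\in\F_2^4}$ of characters of $G$ such that $\prod_z\chi_z(q(z))=1$ for every $4$-cube $q$. Fourier expansion gives
\[
\frac18<1-2\rho_4(f)\le\sum_{(\chi_z)\in\Lambda}\ \prod_z|\hat F(\chi_z)|.
\]
Let $T$ be the set of five points of $\F_2^4$ of Hamming weight at least $3$. Because $G_2=G$, a cube can take arbitrary values outside $T$. So an element of $\Lambda$ that is trivial on $T$ is trivial, and each element of $\Lambda$ is determined by its coordinates in $T$. By Proposition~\ref{prop:cubes} the same holds for each of the $16$ translates $T+y$. These cover every point five times, so H\"older's inequality gives
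\[
\frac18<\prod_{y\in\F_2^4}\Big(\sum_{(\chi_z)\in\Lambda}\ \prod_{z\in T+y}|\hat F(\chi_z)|^{16/5}\Big)^{1/16}\le\sigma^5,
\qquad\text{where }\sigma=\sum_\chi|\hat F(\chi)|^{16/5}.
\]

Let $a=\max_\chi|\hat F(\chi)|$. Parseval's identity gives $\sigma\le a^{6/5}$, so $a^2>1/2$. The maximizing character is then real, since otherwise it and its conjugate would violate Parseval's identity. Thus $f$ is at distance $(1-a)/2$ from a function of degree at most $1$. It follows that every other Fourier coefficient has modulus at most $1-a<0.3$. If $a\le4/5$, then
\[
\sigma\le(4/5)^{16/5}+(1-a)^{6/5}(1-a^2)<0.5+0.15<8^{-1/5},
\]
a contradiction.
\end{proof}

\begin{claim}\label{clm:approx}
Let $k\ge4$ and $t=\lfloor(k-1)/2\rfloor$. If $\rho_k(f)<\beta_k$, then $1-2\delta_t(f)\ge(4/5)^{2^{1-t}}$. In particular, $\delta_t(f)\le2^{-t}\ln(5/4)<0.23\cdot2^{-t}$.
\end{claim}

\begin{proof}
The case $k=4$ is Claim~\ref{clm:base}. For $k\ge5$ put $j=2t\ge4$ and $D=k-j\in\{1,2\}$. Then $G_D=G$ and $\beta_k=(1-2^{-(j+1)})\beta_j$. By Lemma~\ref{lem:deriv}, $\rho_j(\partial_gf)<\beta_j$ for every $g\in G$. By induction,
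\[
\delta_{t-1}(\partial_gf)\le\eta:=\tfrac12\big(1-(4/5)^{2^{2-t}}\big)<0.23\cdot2^{-(t-1)} .
\]
Lemma~\ref{lem:sew} now gives $(1-2\delta_t(f))^2\ge(4/5)^{2^{2-t}}$.
\end{proof}

Having degree at most $t$ does not yet make the approximating function pass the test. For that we must take the deeper subgroups into account.

\begin{claim}\label{clm:weighted}
In the setting of Claim~\ref{clm:approx}, let $R$ be a closest function to $f$ of degree at most $t$. If $g_i\in G_{D_i}$, with $D_i\ge1$ and $D_1+\cdots+D_s\ge k$, then $\partial_{g_1}\cdots\partial_{g_s}R=0$.
\end{claim}

\begin{proof}
Suppose not. Since $G_2=G$, we may assume that all $D_i\ge2$. By appending further derivatives we may assume that $\partial_{g_1}\cdots\partial_{g_s}R\equiv1$. Then $s\le t$, so $2s<k$. Decrease the $D_i$, keeping each at least $2$, until their sum is exactly $k$. One of them is still at least $3$, and we reorder so that it is $D=D_s$.

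Let $f'=\partial_{g_1}\cdots\partial_{g_{s-1}}f$, and apply Lemma~\ref{lem:deriv} to $g_1,\ldots,g_{s-1}$ in turn. Read from last to first, the values of $j$ in these applications are at least $3,5,7,\ldots$. Hence
\[
\rho_k(f)\ge(1-2^{-4}-2^{-6}-\cdots)\,\rho_D(f')=\tfrac{11}{12}\,\rho_D(f').
\]

The function $\partial_{g_s}f'$ differs from the constant $1$ on a fraction at most $2^s\delta_t(f)<1/4$ of $G$. Take a uniform $D$-cube $q$, and add $g_s$ to it at a uniformly random set of vertices. The indicator of a vertex is a product of $D$ affine functions, so the result is again a uniform $D$-cube. Given $q$, the sum of $f'$ over the new cube is uniform in $\F_2$ unless $\partial_{g_s}f'(q(z))=0$ for all $z$. The points $q(0),q(e_1),\ldots,q(e_D)$ are independent and uniform, so this exception has probability at most $4^{-4}$. Therefore
\[
\rho_k(f)\ge\frac{11}{12}\cdot\frac12\cdot\frac{255}{256}>\frac7{16}\ge\beta_k,
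\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Take $R$ as in Claim~\ref{clm:weighted}. The distance bound is Claim~\ref{clm:approx}, and invariance under $G_k$ is the case $s=1$ of Claim~\ref{clm:weighted}. For a $k$-cube $q$ with coefficients $g_I$,
\[
R(q(z))=\Big(\prod_{I\ne\emptyset}(1+z_I\partial_{g_I})\,R\Big)(g_\emptyset).
\]
Expand the product and sum over $z\in\F_2^k$. The term indexed by a family of sets $I$ cancels modulo $2$ unless the sets cover $[k]$. If they do cover $[k]$, their sizes add up to at least $k$, and the term vanishes by Claim~\ref{clm:weighted}.
\end{proof}

\subsection{Relating $\F_2^n$ to a filtered group}

Write $e(y)=e^{2\pi iy}$ and $\Delta_hP(x)=P(x+h)-P(x)$. A map $P:\F_2^n\to\R/\Z$ is a \emph{nonclassical polynomial} of degree at most $D$ if all its $(D+1)$-fold differences vanish. For $D\ge1$, the $D$-fold difference $d^DP(w_1,\ldots,w_D)=\Delta_{w_1}\cdots\Delta_{w_D}P$ is then independent of $x$ and additive in each $w_i$. We use the standard facts that $\|\cdot\|_{U^D}$ obeys the triangle inequality and that
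\begin{equation}\label{eq:bias}
|\E\,e(P)|^{2^D}\le\|e(P)\|_{U^D}^{2^D}=\E_w\,e\big(d^DP(w)\big).
\end{equation}
For a set $\calp$ of nonclassical polynomials, $\E[F|\calp]$ denotes the conditional expectation of $F$ given the values of all members of $\calp$. We quote the following decomposition theorem.

\begin{theorem}[\cite{TZ,BFHHL}]\label{thm:reg}
For all $k\ge2$, $\eta>0$ and $\gamma:\mathbb N\to(0,1)$ there is $C_0$ with the following property. For every $n$ and every $F:\F_2^n\to[-1,1]$, there is an additive group $\calp$ of at most $C_0$ nonclassical polynomials, each of degree less than $k$ and vanishing at $0$, such that
\begin{enumerate}
\item $\|F-\E[F|\calp]\|_{U^k}\le\eta$, and
\item $\|e(P)\|_{U^{\deg P}}\le\gamma(|\calp|)$ for every nonzero $P\in\calp$.
\end{enumerate}
\end{theorem}

This is the usual energy-increment consequence of the inverse theorem \cite[Theorem 1.10]{TZ} and the polynomial regularity lemma of \cite{BFHHL}. In the language of those papers, $\calp$ is generated by the polynomials of a factor of high rank, and Part 2 is the uniformity of such a factor.

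Fix such a group $\calp$. For $i\ge1$ let $\calp_i$ consist of its members of degree less than $i$, so that $\calp_1=0$. Put $\calp_0=0$. Define
\[
G=\mathrm{Hom}(\calp,\R/\Z),\qquad G_i=\{g\in G:g(P)=0\text{ for all }P\in\calp_i\}.
\]
On $\F_2^n$ we have $\Delta_h\Delta_h=-2\Delta_h$. Hence $2\calp_{i+1}\subseteq\calp_i$, and $G$ is a filtered group.

Let $\psi:\F_2^n\to G$ be the evaluation map, $\psi(x)(P)=P(x)$. For an affine map $a(z)=x+\sum_iz_ih_i$, write $\Delta_I=\prod_{i\in I}\Delta_{h_i}$. Then
\[
\psi(a(z))=\sum_Iz_I\,\Delta_I\psi(x),\qquad\Delta_I\psi(x)\in G_{|I|},
\]
so $\psi\circ a$ is a $k$-cube. The next lemma is a form of the equidistribution theorems of \cite{TZ,BFHHL}. We include a proof in our notation.

\begin{lemma}\label{lem:equi}
If $a:\F_2^k\to\F_2^n$ is a uniform affine map, then $\psi\circ a$ is within total variation distance $|G|^{2^k}\gamma(|G|)$ of a uniform $k$-cube.
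\end{lemma}

\begin{proof}
We have $|G|=|\calp|$, and there are at most $|G|^{2^k}$ cubes. So it suffices to bound each nontrivial Fourier coefficient of the distribution by $\gamma(|G|)$. Such a coefficient has the form $\E\,e(Q)$, where
\[
Q(x,h_1,\ldots,h_k)=\sum_{J\subseteq[k]}\Delta_JP_J(x).
\]
Here each $P_J\in\calp$ is zero or has degree at least $|J|$, and not all are zero. Let $D\ge1$ be their largest degree. Choose $I$ of largest size with $\deg P_I=D$. Then $|I|\le D$, and $Q$ has degree at most $D$ on $(\F_2^n)^{k+1}$.

Restricting one argument $w_r$ to a subspace cannot decrease $\E_w\,e(d^DQ(w))$. Indeed, once the other arguments are fixed, the average over $w_r$ is $1$ if a certain homomorphism vanishes on the range of $w_r$, and $0$ otherwise. For each $i\in I$, restrict one argument so that it varies only $h_i$. Restrict the other $D-|I|$ arguments so that they vary only $x$.

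Terms with $\deg P_J<D$ contribute nothing to the restricted form. Neither do terms with $J\not\supseteq I$, since they are independent of some $h_i$ with $i\in I$. Only $J=I$ remains. For the same reason, the only summand of $\Delta_IP_I(x)$ that contributes is $P_I(x+\sum_{i\in I}h_i)$. So the restricted form is $d^DP_I$, and \eqref{eq:bias} gives $|\E\,e(Q)|\le\|e(P_I)\|_{U^D}\le\gamma(|G|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Let $k=d+1$, $t=\lfloor d/2\rfloor$ and $\theta=\min\{\epsilon/4,\,2^{-t}/50\}$. Apply Theorem~\ref{thm:reg} to $F=(-1)^f$ with
\[
\eta=\epsilon/2^k,\qquad\gamma(m)=\tfrac12\,\theta\,m^{-(2^k+k+1)} .
\]
Write $H=\E[F|\calp]=\Phi\circ\psi$, where $\Phi:G\to[-1,1]$ takes rational values. By the triangle inequality,
\[
\E_a\prod_zH(a(z))=\|H\|_{U^k}^{2^k}\ge\|F\|_{U^k}^{2^k}-2^k\eta\ge1-2\beta_k+\epsilon .
\]

\emph{Choosing the subspace.}
The members of $\calp_2$ are homomorphisms. Let $U$ be their common kernel. The cosets of $U$ are the nonempty sets $\psi^{-1}(p+G_2)$, so $U$ has codimension at most $C=\log_2C_0$.

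Restricting a direction $h_i$ to $U$ cannot decrease the average above. With the other directions fixed, that average equals $\E_{x,h_i}K(x)K(x+h_i)=(\E K)^2$ for a real function $K$. The restriction turns it into $\E_x(\E_{u\in U}K(x+u))^2\ge(\E K)^2$. Restrict all $k$ directions in this way, and then fix the best coset for $x$. We obtain a coset $A=\psi^{-1}(p+G_2)$ such that
\[
\E_{a:\F_2^k\to A}\prod_zH(a(z))\ge1-2\beta_k+\epsilon .
\]

\emph{Passing to the filtered group.}
Let $G'$ be the group $G_2$ with filtration $G'_i=G_{\max\{i,2\}}$. An affine map $a$ has image in $A$ exactly when the coefficients of $\psi\circ a$ satisfy $g_\emptyset\in p+G_2$ and $g_{\{i\}}\in G_2$ for all $i$. A uniform cube of $G$ satisfies these conditions with probability at least $|G|^{-(k+1)}$. Conditioned on them, it is $p$ plus a uniform cube of $G'$.

This conditioning multiplies the distance in Lemma~\ref{lem:equi} by at most $2|G|^{k+1}$. So for a uniform affine map $a$ into $A$, the cube $\psi\circ a-p$ is within total variation distance $\theta$ of a uniform $k$-cube $q$ of $G'$. In particular,
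\[
\E_q\prod_z\Phi(p+q(z))\ge1-2\beta_k+\epsilon-2\theta>1-2\beta_k .
\]

\emph{Making the function Boolean.}
Let $M$ be a common denominator of the values of $(1-\Phi)/2$. Let $\tilde G=G'\times\Z/M\Z$, with filtration $\tilde G_i=G'_i\times\Z/M\Z$. Choose $\tilde f:\tilde G\to\F_2$ such that $\E_u(-1)^{\tilde f(g,u)}=\Phi(p+g)$ for every $g\in G'$. In a uniform cube of $\tilde G$, the second coordinates of the vertices are uniform, independent of each other, and independent of the first coordinates. The last display therefore says that $\rho_k(\tilde f)<\beta_k$.

Since $\tilde G_2=\tilde G$, Lemma~\ref{lem:model} gives a function $R$ close to $\tilde f$. It is invariant under $\tilde G_k$, so it depends only on the first coordinate.

\emph{Returning to $\F_2^n$.}
Define $P^*(x)=R(\psi(x)-p)$ for $x\in A$. For every affine $a:\F_2^k\to A$, the map $\psi\circ a-p$ is a cube of $G'$, so $\sum_zP^*(a(z))=0$. Thus $P^*$ is an ordinary polynomial of degree at most $d$ on $A$. Both $A$ and $P^*$ are determined by $\psi$, so
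\[
\E_{x\in A}F(x)(-1)^{P^*(x)}=\E_{x\in A}H(x)(-1)^{P^*(x)}\ge\E_{g\in G'}\Phi(p+g)(-1)^{R(g)}-2\theta .
\]
The last expectation equals $1-2\,\wt(\tilde f+R)$. Hence $\delta_d(f|_A)\le0.23\cdot2^{-t}+\theta\le2^{-t-2}$.

Finally, extend $P^*$ to a polynomial of degree at most $d$ on $\F_2^n$. Since $t\ge1$, we have $\E_x\,1_A(x)(-1)^{f(x)+P^*(x)}\ge\frac34\,2^{-C}$. The indicator $1_A$ is the average of $(-1)^\ell$ over the affine functions $\ell$ that vanish on $A$. So some $P^*+\ell$ has correlation at least $\frac34\,2^{-C}$ with $f$, and $\delta_d(f)\le\frac12-2^{-C-2}$.
\end{proof}

\appendix
\section{Tightness of main theorems}\label{app}

Let $k=d+1$. By \eqref{eq:flat}, the examples below apply equally to the flat test as $n\to\infty$.

\begin{proposition}
For $n\ge m\ge k$, the function $f=x_1\cdots x_m$ has $\delta_d(f)=2^{-m}$ and $\rho_k(f)=\varphi_k(2^{-m})$.
\end{proposition}

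\begin{proof}
The weight $2^{-m}$ is at most half the minimum distance of $\mathrm{RM}(d,n)$, so $0$ is a closest codeword. The test counts, modulo $2$, the solutions of a random system of $m$ affine equations in $k$ unknowns. The count is odd exactly when there is a unique solution. The coefficient matrix has rank $k$ with probability $\prod_{i=0}^{k-1}(1-2^{i-m})$, and the system is then consistent with probability $2^{k-m}$.
\end{proof}

For $m=k$ we get $2^d\delta_d(f)=1/2$ and $\rho_k(f)=\alpha_k$. So for $d\ge1$ the constant $\alpha_{d+1}$ in Theorem~\ref{thm:main} cannot be increased.

\begin{proposition}
Let $k\ge4$ be a power of two, and let $S_k(x)=\sum_{|I|=k}\prod_{i\in I}x_i$. As $n\to\infty$, we have $\delta_d(S_k)\to1/2$ and $\rho_k(S_k)\to\beta_k$.
\end{proposition}

\begin{proof}
The first limit is \cite[Theorem 11.3]{GT}. For the second we use two facts proved in \cite[Appendix A]{BKSSZ}, where they are credited to the authors of \cite{LMS}. The test rejects $S_k$ exactly when the Gram matrix $(\langle h_i,h_j\rangle)_{i,j\le k}$ is nonsingular. As $n\to\infty$, this matrix converges in distribution to a uniform symmetric $k\times k$ matrix over $\F_2$. By MacWilliams' count \cite{Mac}, such a matrix is nonsingular with probability $\prod_{i=1}^{\lceil k/2\rceil}(1-2^{1-2i})=\beta_k$.
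\end{proof}

For these degrees, then, $\beta_{d+1}$ cannot be replaced in Theorem~\ref{thm:far} by any larger number. Letting $d\to\infty$ along them shows that $0.419422\ldots$ is the best threshold valid for all $d$.

\end{document}
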